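\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{Direct summands of FI-extending, weak CS and Goldie extending modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated module $A$ over a commutative ring is constructed such that $A\oplus A$ is FI-extending, weak CS and Goldie extending, while $A$ has none of these properties. This settles the direct summand problems of Birkenmeier, M\"uller and Rizvi, of Smith, and of Akalan, Birkenmeier and Tercan. The endomorphism ring of $A$ shows that none of the three properties is a Morita invariant of rings. In contrast, all three are shown to pass to direct summands of arbitrary modules over right Noetherian rings. The corresponding problems for FI-lifting, $H$-supplemented and $\oplus$-supplemented modules also have negative answers.
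\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

\noindent All rings in this paper are associative and unital, modules are right modules, and endomorphisms act on the left. A module is extending, or CS, when each of its submodules is essential in a direct summand. This property passes to direct summands, and we are concerned with whether three of its weaker forms do so. In \cite{Sm} Smith called a module $M$ weak CS if every semisimple submodule is essential in a direct summand. Following Birkenmeier, M\"uller and Rizvi \cite{BMR}, $M$ is FI-extending if every fully invariant submodule is essential in a direct summand. Akalan, Birkenmeier and Tercan \cite{ABT} called $M$ Goldie extending if for every submodule $X$ there is a direct summand $D$ such that $X\cap D$ is essential in both $X$ and $D$.

It was shown in \cite{BMR} that FI-extending modules are closed under arbitrary direct sums, and that matrix rings over right FI-extending rings are right FI-extending. Birkenmeier, Park and Rizvi \cite{BPR} studied the smaller class of strongly FI-extending modules, for which the summand is required to be fully invariant. That class contains the nonsingular FI-extending modules, is closed under direct summands, and gives a Morita invariant of rings. FI-extending abelian groups were investigated in \cite{BCFG}, and Er \cite{Er} gave sufficient conditions for a summand of a weak CS module to be weak CS. To our knowledge, the following questions have remained open in general.\\

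(Q1) Is every direct summand of an FI-extending module FI-extending \cite{BMR}?\\

(Q2) Is every direct summand of a weak CS module weak CS \cite{Sm}?\\

(Q3) Is every direct summand of a Goldie extending module Goldie extending \cite{ABT}?\\

\noindent The first of these has a counterpart for rings.\\

(Q4) Is being right FI-extending a Morita invariant?\\

\noindent We answer all four questions in the negative by means of a single module. We then prove that (Q1)--(Q3) have affirmative answers whenever the summand is locally Noetherian, is nonsingular, or has the finite exchange property. In particular, they have affirmative answers for all modules over right Noetherian rings. The last section treats the dual questions.

The closest earlier example is due to Smith and Tercan \cite{ST}. They used the tangent bundle of the sphere, viewed as a projective module as in Swan \cite{Sw}, to show that the condition $(C_{11})$ does not pass to direct summands. Their modules are nonsingular, and by Theorem \ref{pos} below no nonsingular module can be a counterexample to (Q1)--(Q3). We use the same bundle, but enlarge its coordinate ring to a ring with a simple essential socle, and then mark a line in one tangent plane. The marked line gives a fully invariant simple submodule which no direct summand can separate from the rest of the socle.

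A ring $R$ is called right FI-extending, right weak CS or right Goldie extending when $R_R$ has the property named. A submodule of $M$ is fully invariant if every endomorphism of $M$ maps it into itself. We write $\Soc(M)$ and $\Rad(M)$ for the socle and the radical of $M$. Two elementary observations will be used without further mention. First, a Goldie extending module is weak CS, since a semisimple module has no proper essential submodule. Second, a direct sum $\bigoplus U_i$ of uniform modules is FI-extending. Indeed, a fully invariant submodule $X$ equals $\bigoplus (X\cap U_i)$, so it is essential in the sum of those $U_i$ which it meets nontrivially. For further background see \cite{BPRbook}, \cite{MM} and \cite{TY}.

\section{An indecomposable module whose square is a direct sum of uniform modules}

Let
\[
C=\RR[x,y,z]/(x^2+y^2+z^2-1),\qquad \m=(x,y,z-1).
\]
Then $C$ is a Noetherian domain and $C/\m=\RR$. Let $K$ be its field of fractions. Vectors are regarded as columns, and $\nu=(x,y,z)^t$. For a commutative $C$-algebra $\Lambda$, put
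\[
T(\Lambda)=\{v\in\Lambda^3: xv_1+yv_2+zv_3=0\}.
\]
Since $\nu^t\nu=1$, we have $\Lambda^3=T(\Lambda)\oplus\nu\Lambda$, and $\pi=1-\nu\nu^t$ is the projection onto $T(\Lambda)$. Thus $T(\Lambda)\cong T\otimes_C\Lambda$, where $T=T(C)$. Finally, let
\[
L=\{v\in T: v_1\in\m\}.
\]
As $(z,0,-x)^t\in T$, we have $T/L\cong C/\m$. In particular, $T\m\subseteq L$.

We begin with two properties of $L$. The second is a variant of the classical fact that $T$ is indecomposable \cite{Sw}.

\begin{lemma}\label{L} The following hold:
\begin{itemize}
\item[(i)] There is a $C$-isomorphism $T\oplus T\rightarrow C^4$ which carries $L\oplus L$ onto $C\oplus C\oplus\m\oplus\m$.
\item[(ii)] $L$ is an indecomposable $C$-module.
\end{itemize}
\end{lemma}

\emph{Proof.} $(i)$ Let $C'=C\otimes_{\RR}\mathbb{C}$. It is free of rank two over $C$, so $T(C')\cong T\oplus T$ as $C$-modules. In $C'$ we have $(x+iy)(x-iy)+z^2=1$. Hence elementary column operations over $C'$ transform the row $(x,y,z)$ successively into
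\[
(x+iy,\,y,\,z),\qquad (x+iy,\,1,\,z),\qquad (0,1,0).
\]
Its kernel $T(C')$ is therefore free of rank two over $C'$, and $T\oplus T\cong C^4$. Since $T/L\cong C/\m$, the image of $L\oplus L$ in $C^4$ is the inverse image of a two-dimensional subspace of $(C/\m)^4=\RR^4$. Composing with a suitable matrix in $GL_4(\RR)$, we may take this subspace to be $\RR\oplus\RR\oplus0\oplus0$.

$(ii)$ Suppose that $e\neq0,1$ is an idempotent endomorphism of $L$. As $L$ spans the two-dimensional $K$-space $T(K)$, $e$ extends to an idempotent of rank one on $T(K)$. Then $p=e\pi\in M_3(K)$ is an idempotent of trace $1$ with $\nu^tp=0$.

We claim that $p\in M_3(C)$. For $c\in\m$ we have $cp(C^3)=e(Tc)\subseteq C^3$. So, if $q$ is an entry of $p$, then $a=xq$ and $b=yq$ lie in $C$, and $ya=xb$. The ring $C/xC\cong\RR[y,z]/(y^2+z^2-1)$ is a domain in which $y\neq0$. Hence $a\in xC$ and $q\in C$, as claimed.

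We may now evaluate $p$ at each point $u$ of the unit sphere in $\RR^3$. The result is a real idempotent matrix of trace $1$, whose image is a line orthogonal to $u$. These lines form a continuous tangent line field. Their unit vectors form a double cover of the sphere, which has a continuous section because the sphere is simply connected. This section is a nowhere vanishing tangent vector field, contrary to the hairy ball theorem.\\

Let $W$ be the injective hull of the $C$-module $C/\m$, and let $s$ generate its simple essential socle. Since $C$ is a domain, $Wc=W$ for every nonzero $c\in C$. In this section and the next, $R$ denotes the trivial extension
\[
R=C\oplus W,\qquad (c+w)(c'+w')=cc'+(wc'+w'c).
\]
This is a commutative $\RR$-algebra in which $W$ is an ideal of square zero. Put $N=\m\oplus W=\m R$, and let $\varepsilon:R\rightarrow R/N=\RR$ be the natural map. We apply $\varepsilon$ to vectors coordinatewise. Note that $sr=s\varepsilon(r)$ for all $r\in R$.

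\begin{lemma}\label{sum} The $R$-modules $R$ and $N$ are uniform, with socle $s\RR$. For all integers $a,b\geq0$, the direct sum $M$ of $a$ copies of $R$ and $b$ copies of $N$ is FI-extending, weak CS and Goldie extending.
\end{lemma}

\emph{Proof.} The ideal $sR=s\RR$ is simple. Let $r=c+w$ be a nonzero element of $R$. If $c\neq0$, then $rW=W$ contains $s$. If $c=0$, then $s\in wC$. So every nonzero ideal contains $s$. This proves the first assertion, and shows that $M$ is FI-extending.

Put $k=a+b$ and $V_0=\RR^a\oplus0\subseteq\RR^k$, so that
\[
M=\{v\in R^k:\varepsilon(v)\in V_0\}.
\]
Every real $k\times k$ matrix which leaves $V_0$ invariant defines an endomorphism of $M$. We need the following fact from linear algebra.
\begin{quote}
$(*)$ Every subspace $V$ of $\RR^k$ is the image of an idempotent matrix $g$ with $gV_0\subseteq V_0$.
\end{quote}
To see this, write $V_0=(V\cap V_0)\oplus V_1$. Then $V\cap V_1=0$, so $\RR^k=V\oplus V'$ for some $V'\supseteq V_1$. The projection onto $V$ along $V'$ maps $V_0$ onto $V\cap V_0$, as required.

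Now $\Soc(M)=s\RR^k$ is essential in $M$. If $X$ is any submodule of $M$, then $\Soc(X)=sV$ for some subspace $V$. Choose $g$ as in $(*)$. The direct summand $D=gM$ has socle $g(s\RR^k)=sV$. Hence $X\cap D$ is essential in both $X$ and $D$. Thus $M$ is Goldie extending, and therefore weak CS.

\begin{theorem}\label{main} Let $A=\{v\in T(R):\varepsilon(v_1)=0\}$. Then the following hold:
\begin{itemize}
\item[(i)] $A$ is a finitely generated indecomposable $R$-module.
\item[(ii)] $\Soc(A)$ has length two, and $As$ is a fully invariant simple submodule of $A$.
\item[(iii)] $A\oplus A\cong R\oplus R\oplus N\oplus N$ and $A\oplus R\cong R\oplus R\oplus N$.
\item[(iv)] $A\oplus A$ and $A\oplus R$ are FI-extending, weak CS and Goldie extending, but $A$ has none of these properties.
\end{itemize}
\end{theorem}

\emph{Proof.} $(i)$ We have $T(R)=\pi(C^3)\oplus\pi(W^3)=T\oplus TW$, so $A=L\oplus TW$ as a $C$-module. Since $Tx\subseteq L$ and $xW=W$, we have $LW=TW$. It follows that $A=LR$, which is finitely generated because $C$ is Noetherian. It also follows that $AW=TW$ and $A/AW\cong L$.

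Suppose $A=A_1\oplus A_2$. Then $L\cong A_1/A_1W\oplus A_2/A_2W$. By Lemma \ref{L} $(ii)$, $A_j=A_jW$ for some $j$. As $W^2=0$, this gives $A_j=0$.

$(ii)$ Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$. The socle of $R^3$ is $s\RR^3$, and $\nu^t(su)=su_3$ for $u\in\RR^3$. Therefore
\[
\Soc(A)=A\cap s\RR^3=s\RR e_1\oplus s\RR e_2.
\]
If $v\in A$, then $\varepsilon(v_1)=0$ and $\varepsilon(v_3)=\varepsilon(\nu^tv)=0$, so $vs=s\varepsilon(v)\in s\RR e_2$. For $v=(0,z,-y)^t\in A$ we get $vs=se_2$. Hence $As=s\RR e_2$ is simple. It is fully invariant, since $f(As)=f(A)s\subseteq As$ for every $f\in\End(A)$.

$(iii)$ Extending scalars in Lemma \ref{L} $(i)$ gives an $R$-isomorphism $T(R)\oplus T(R)\rightarrow R^4$. It carries $A\oplus A=LR\oplus LR$ onto $R\oplus R\oplus\m R\oplus\m R$, which is the first isomorphism. For the second, the submodule $\{v\in R^3:\varepsilon(v_1)=0\}=N\oplus R\oplus R$ of $R^3=T(R)\oplus\nu R$ contains $\nu R\cong R$. By the modular law it equals $A\oplus\nu R$.

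$(iv)$ The first assertion follows from $(iii)$ and Lemma \ref{sum}. By $(i)$, the only direct summands of $A$ are $0$ and $A$. By $(ii)$, the fully invariant simple submodule $As$ is essential in neither. So $A$ is neither FI-extending nor weak CS, and hence it is not Goldie extending.\\

We have thus answered (Q1), (Q2) and (Q3).

\begin{corollary} None of the classes of FI-extending, weak CS and Goldie extending modules is closed under direct summands, even for finitely generated modules over a commutative ring.
\end{corollary}

\begin{remark} \emph{The module $A\oplus R$ has uniform dimension three. This is the least possible value, because a nonzero proper summand of a module of uniform dimension two is uniform.}
\end{remark}

\section{The three properties are not Morita invariant}

The endomorphism ring of the module $A$ answers (Q4).

\begin{theorem}\label{ring} Let $S=\End_R(A)$. Then $M_2(S)$ is right FI-extending, right weak CS and right Goldie extending, while $S$ has none of these properties.
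\end{theorem}

\emph{Proof.} By Theorem \ref{main}, $M_2(S)\cong H=\End(M)$, where $M=R\oplus R\oplus N\oplus N$. Let $\rho:M\rightarrow R$ be the first projection. For $m\in M$, define $h_m\in H$ by $h_m(v)=m\rho(v)$. The map $m\mapsto h_m$ is additive and injective, and $fh_m=h_{f(m)}$ for $f\in H$. For a right ideal $I$ of $H$, put $IM=\sum_{f\in I}f(M)$. Then $h_m\in I$ for every $m\in IM$. Consequently, for right ideals $I$ and $I'$,
\begin{equation}\label{meet}
IM\cap I'M\neq0\quad\Longrightarrow\quad I\cap I'\neq0.
\end{equation}

Let $p_1,\dots,p_4\in H$ be the coordinate idempotents. Each $p_jM$ is uniform, so each $p_jH$ is uniform by (\ref{meet}). Hence $H=\bigoplus p_jH$ is right FI-extending.

Next, let $I$ be any right ideal of $H$. By Lemma \ref{sum}, there is an idempotent $g\in H$ such that $IM\cap gM$ is essential in both $IM$ and $gM$. If $0\neq f\in I$, then $f(M)\cap gM\neq0$, so $fH\cap gH\neq0$ by (\ref{meet}). If $0\neq f\in gH$, then $f(M)\cap IM\neq0$, so $fH\cap I\neq0$. Thus $I\cap gH$ is essential in both $I$ and $gH$. Therefore $H$ is right Goldie extending and right weak CS.

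Now consider $S$. Its only idempotents are $0$ and $1$. Let $\sigma\in S$ be multiplication by $s$. This is a nonzero central element. Every $f\in S$ acts on the one-dimensional real space $As$ as a scalar, so $f\sigma\in\RR\sigma$. Hence $\sigma S=\RR\sigma$ is a two-sided ideal and a minimal right ideal. Let $\tau\in S$ be $\sigma$ followed by an $R$-isomorphism $s\RR e_2\rightarrow s\RR e_1$. Then $\tau\neq0$ and $\tau S\cap\sigma S=0$, since $\tau(A)\cap\sigma(A)=0$. So $\sigma S$ is not essential in any direct summand of $S_S$, and $S$ has none of the three properties.

\section{Direct summands over right Noetherian rings}

In this section $R$ is again an arbitrary ring. We show that the non-Noetherian and singular features of our example cannot be avoided. A module is called locally Noetherian if its cyclic submodules are Noetherian. We will use the following characterization, due to Warfield \cite{Wa} and Nicholson \cite{Ni}: a module with endomorphism ring $S$ has the finite exchange property if and only if for every $h\in S$ there is an idempotent $g\in Sh$ with $1-g\in S(1-h)$.

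\begin{lemma}\label{fit} Let $B$ be a module which is locally Noetherian, is nonsingular, or has the finite exchange property. If $h\in\End(B)$ and $\Ker(h-h^2)$ is essential in $B$, then $\Ker(1-h)$ is essential in a direct summand of $B$.
\end{lemma}

\emph{Proof.} Put $\varphi=h-h^2$, and note that $\Ker(\varphi)=\Ker(h)\oplus\Ker(1-h)$. It is enough to find an idempotent $g\in\End(B)$ which is zero on $\Ker(h)$ and is the identity on $\Ker(1-h)$. For then $\Ker(1-h)=gB\cap\Ker(\varphi)$ is essential in $gB$.

If $B$ has the finite exchange property, the characterization above provides such a $g$. If $B$ is nonsingular, then $\varphi=0$ and we take $g=h$.

Assume that $B$ is locally Noetherian, and let $b\in B$. The ascending chain $bR\cap\Ker(\varphi^n)$ becomes stationary at some $n$. Then $\varphi^n(b)R\cap\Ker(\varphi)=0$, whence $\varphi^n(b)=0$. So every element of $B$ is annihilated by $h^n(1-h)^n$ for some $n$. Since $t^n$ and $(1-t)^n$ are comaximal in $\mathbb{Z}[t]$, we obtain
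\[
B=\Big(\bigcup_n\Ker(h^n)\Big)\oplus\Big(\bigcup_n\Ker((1-h)^n)\Big).
\]
Take $g$ to be the projection onto the second summand.

\begin{theorem}\label{pos} Let $B$ be a direct summand of a module $M$. Assume that $B$ is locally Noetherian, is nonsingular, or has the finite exchange property. If $M$ is FI-extending, weak CS or Goldie extending, then $B$ has the same property.
\end{theorem}

\emph{Proof.} Write $B=eM$ with $e=e^2\in\End(M)$. We first claim that, if $f\in\End(M)$ is an idempotent such that $Z=\Ker((1-f)ef)$ is essential in $M$, then $B\cap fM$ is essential in a direct summand of $B$.

Let $h\in\End(B)$ be the restriction of $ef$. Then $h-h^2$ is the restriction of $e(1-f)ef$, so it vanishes on the essential submodule $B\cap Z$ of $B$. If $b\in\Ker(1-h)\cap Z$, then $(1-f)b=(1-f)efb=0$. Hence
\[
\Ker(1-h)\cap Z\subseteq B\cap fM\subseteq\Ker(1-h).
\]
Thus $B\cap fM$ is essential in $\Ker(1-h)$, and the claim follows from Lemma \ref{fit}.

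Suppose that $M$ is FI-extending and $X$ is fully invariant in $B$. The submodule $Y=\sum_{\varphi\in\End(M)}\varphi(X)$ is fully invariant in $M$, so it is essential in $fM$ for some idempotent $f$. Each $e\varphi$ restricts to an endomorphism of $B$, whence $X\subseteq B\cap Y\subseteq eY\subseteq X$. So $X=B\cap Y$ is essential in $B\cap fM$. Moreover, $(1-f)ef$ vanishes on the essential submodule $Y\oplus(1-f)M$ of $M$. By the claim, $X$ is essential in a direct summand of $B$.

Suppose that $M$ is Goldie extending and $X$ is any submodule of $B$. Choose an idempotent $f$ such that $X'=X\cap fM$ is essential in both $X$ and $fM$. Then $(1-f)ef$ vanishes on the essential submodule $X'\oplus(1-f)M$. By the claim, $B\cap fM$ is essential in a direct summand $D$ of $B$. Hence $X'$ is essential in $D$, and $X\cap D$ is essential in both $X$ and $D$. If $M$ is weak CS, the same argument applies to a semisimple submodule $X$, with $X'=X$.

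\begin{corollary} Over a right Noetherian ring, the classes of FI-extending, weak CS and Goldie extending modules are closed under direct summands. In particular, this holds for abelian groups.
\end{corollary}

\section{The dual properties do not pass to direct summands}

A module $M$ is $H$-supplemented if for every submodule $X$ there is a direct summand $D$ such that, for all submodules $Y$, $X+Y=M$ if and only if $D+Y=M$. It is $\oplus$-supplemented if for every submodule $X$ there is a direct summand $D$ such that $X+D=M$ and $X\cap D$ is small in $D$ (see \cite{MM} and \cite{HKS}). It is FI-lifting if every fully invariant submodule $X$ contains a direct summand $D$ of $M$ with $X/D$ small in $M/D$ (see \cite{Ko}). For these properties we combine Lemma \ref{L} with a triangular matrix construction of the kind used by Camps and Menal \cite{CM} to realize endomorphism rings. By a local module we mean a cyclic module with a unique maximal submodule.

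\begin{theorem}\label{dual} There is a finitely generated module $B$ over a suitable ring such that:
\begin{itemize}
\item[(i)] $B\oplus B$ is a direct sum of four local modules, and is $H$-supplemented, $\oplus$-supplemented and FI-lifting;
\item[(ii)] $B$ is not $H$-supplemented, not $\oplus$-supplemented and not FI-lifting.
\end{itemize}
\end{theorem}

\emph{Proof.} Let $O=C_{\m}$ and $\Gamma=\left(\begin{smallmatrix}O&O\\0&C\end{smallmatrix}\right)$. For a finitely generated $O$-module $P$ and a $C$-submodule $Q$ of $P$, let $F(P,Q)$ be the $\Gamma$-module $P\oplus P/Q$ with action
\[
(p,\overline{q})\begin{pmatrix}a&b\\0&c\end{pmatrix}=(pa,\overline{pb+qc}).
\]
It is generated by $P\oplus0$, so it is finitely generated and has small radical. Using the three matrix units of $\Gamma$, one sees that its endomorphisms are exactly the maps induced by the $O$-endomorphisms of $P$ which leave $Q$ invariant. Likewise, its submodules are the $P'\oplus Q'$, where $P'$ is an $O$-submodule of $P$ and $Q'$ is a $C$-submodule of $P/Q$ containing the image of $P'$. Its maximal submodules are therefore the $P'\oplus P/Q$ with $P'$ maximal in $P$. So its quotient by the radical is the real vector space $P/P\m$.

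Put $B=F(T(O),L)$.

$(i)$ By Lemma \ref{L} $(i)$, $B\oplus B$ is isomorphic to $M=F(O^4,C\oplus C\oplus\m\oplus\m)$. This is the direct sum of four local modules $U_1,\dots,U_4$, each isomorphic to $F(O,C)$ or $F(O,\m)$. Every real matrix leaving $V_0=\RR^2\oplus0\subseteq\RR^4$ invariant defines an endomorphism of $M$, and acts in the usual way on $M/\Rad(M)=\RR^4$.

Let $X$ be a submodule of $M$ with image $V$ in $\RR^4$, and choose $g$ as in $(*)$. Then $X$ and $gM$ have the same image modulo the small submodule $\Rad(M)$. So $X+Y=M$ if and only if $gM+Y=M$, and $M$ is $H$-supplemented. For $D=(1-g)M$ we have $X+D=M$ and $X\cap D\subseteq\Rad(M)\cap D=\Rad(D)$, which is small in $D$. So $M$ is $\oplus$-supplemented.

If $X$ is fully invariant, then $X=\bigoplus(X\cap U_j)$. Let $D'$ be the sum of those $U_j$ which lie in $X$. For every other $j$, $X\cap U_j$ is small in $U_j$. Hence $X/D'$ is small in $M/D'$, and $M$ is FI-lifting.

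$(ii)$ Since $L$ spans $T(K)$, restriction to $L$ embeds the ring $\End(B)$ in $\End_C(L)$. So $B$ is indecomposable by Lemma \ref{L} $(ii)$. As $T/L\cong C/\m$, the submodule $LO$ is maximal in $T(O)$. It is invariant under every $O$-endomorphism which leaves $L$ invariant. Hence
\[
X=LO\oplus T(O)/L
\]
is a fully invariant maximal submodule of $B$. It is not small, because $B/\Rad(B)\cong T/T\m$ has length two. Since $0$ and $B$ are the only direct summands of $B$, each of the three properties would force the proper submodule $X$ to be small. So $B$ has none of them.

\begin{thebibliography}{99}

\bibitem{ABT} E. Akalan, G. F. Birkenmeier, A. Tercan, Goldie extending modules, Comm. Algebra 37 (2009), 663--683; corrigenda, 38 (2010), 4747--4748, and 41 (2013), 2005.

\bibitem{BCFG} G. F. Birkenmeier, G. C\u{a}lug\u{a}reanu, L. Fuchs, H. P. Goeters, The fully invariant extending property for abelian groups, Comm. Algebra 29 (2001), 673--685.

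\bibitem{BMR} G. F. Birkenmeier, B. J. M\"uller, S. T. Rizvi, Modules in which every fully invariant submodule is essential in a direct summand, Comm. Algebra 30 (2002), 1395--1415.

\bibitem{BPR} G. F. Birkenmeier, J. K. Park, S. T. Rizvi, Modules with fully invariant submodules essential in fully invariant summands, Comm. Algebra 30 (2002), 1833--1852.

\bibitem{BPRbook} G. F. Birkenmeier, J. K. Park, S. T. Rizvi, Extensions of Rings and Modules, Birkh\"auser, 2013.

\bibitem{CM} R. Camps, P. Menal, Power cancellation for Artinian modules, Comm. Algebra 19 (1991), 2081--2095.

\bibitem{Er} N. Er, Direct sums and summands of weak CS-modules and continuous modules, Rocky Mountain J. Math. 29 (1999), 491--503.

\bibitem{HKS} A. Harmanc{\i}, D. Keskin, P. F. Smith, On $\oplus$-supplemented modules, Acta Math. Hungar. 83 (1999), 161--169.

\bibitem{Ko} M. T. Ko\c{s}an, The lifting condition and fully invariant submodules, East-West J. Math. 7 (2005), 99--106.

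\bibitem{MM} S. H. Mohamed, B. J. M\"uller, Continuous and Discrete Modules, London Math. Soc. Lecture Note Ser. 147, Cambridge University Press, 1990.

\bibitem{Ni} W. K. Nicholson, Lifting idempotents and exchange rings, Trans. Amer. Math. Soc. 229 (1977), 269--278.

\bibitem{Sm} P. F. Smith, CS-modules and weak CS-modules, in: Non-Commutative Ring Theory, Lecture Notes in Math. 1448, Springer, 1990, 99--115.

\bibitem{ST} P. F. Smith, A. Tercan, Direct summands of modules which satisfy $(C_{11})$, Algebra Colloq. 11 (2004), 231--237.

\bibitem{Sw} R. G. Swan, Vector bundles and projective modules, Trans. Amer. Math. Soc. 105 (1962), 264--277.

\bibitem{TY} A. Tercan, C. C. Y\"ucel, Module Theory, Extending Modules and Generalizations, Birkh\"auser, 2016.

\bibitem{Wa} R. B. Warfield, Jr., Exchange rings and decompositions of modules, Math. Ann. 199 (1972), 31--36.

\end{thebibliography}
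\end{document}
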